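\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\lD}{\lambda^D}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title[Robin Laplacian]{Eigenvalues of the Robin Laplacian to all orders,\\ up to the Dirichlet threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Robin Laplacian in a smooth domain of any dimension as the Robin parameter tends to $-\infty$. A series of differential operators on the boundary gives every eigenvalue below the Dirichlet spectrum to all orders, uniformly in the index and with no hypothesis on the curvature. This energy range is optimal, and the remainder is exponentially small when the boundary is analytic. For a planar domain bounded by one curve other than a circle, we deduce that the low-lying eigenvalues have complete expansions in powers of the parameter if and only if all global maxima of the curvature have finite order. A WKB construction gives complete expansions of the highly excited eigenvalues.
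\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq2$, be a connected interior or exterior domain with compact $C^\infty$ boundary $\Gamma$. We write $\nu$ for the outward unit normal, $S=d\nu$ for the shape operator, and $\kappa=\tr S$. For $d=2$, $\kappa$ is the curvature. Let $\mathcal P^\gamma$ be the Laplacian $-\Delta$ in $L^2(\Omega)$ with the boundary condition $\partial_\nu u+\gamma u=0$. Its quadratic form is
\[
\mathcal Q^\gamma(u)=\int_\Omega|\nabla u|^2\,dx+\gamma\int_\Gamma|u|^2\,ds\,,\qquad u\in H^1(\Omega)\,.
\]
We are interested in its min-max values $\lambda_n(\gamma)$ in the limit
\[
\alpha:=-\gamma\to+\infty\,.
\]

Suppose that $d=2$ and that $\kappa$ has a unique, non-degenerate global maximum, at $s=0$. Helffer and Kachmar \cite[Theorem 1.1]{HK} proved that, for fixed $n$,
\begin{equation}\label{eq:HK}
\lambda_n(\gamma)\sim-\alpha^2-\kappa_{\max}\alpha+(2n-1)\sqrt{-\kappa''(0)/2}\;\alpha^{1/2}+\sum_{j\geq0}b_{j,n}\alpha^{-j/2}\,.
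\end{equation}
In any dimension and for any curvature, Pankrashkin and Popoff \cite{PP} showed that, for fixed $n$, $\lambda_n(\gamma)$ is the $n$-th eigenvalue of $-\alpha^2-\Delta_\Gamma-\alpha\kappa$ up to $\cO(1)$. They deduced three-term asymptotics for a non-degenerate maximum in any dimension and for a degenerate maximum in the plane. Tunneling between two symmetric maxima is analyzed in \cite{HKR}.

The number of negative eigenvalues is of order $\alpha^{d-1}$, and the estimates that are uniform in $n$ are less precise. Kachmar, Keraval and Raymond \cite{KPR} enclose the eigenvalues below $-c\alpha^2$ between those of $-\alpha^2-(1\pm C/\alpha)\Delta_\Gamma-\alpha\kappa\pm C$. The results of \cite{HK2} in the plane, and those of \cite{GKLP} on the Dirichlet-to-Neumann map, reach the energy $0$. For most indices $n$, these results leave an uncertainty at least of order $\alpha$.

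Our purpose is to keep the accuracy of \eqref{eq:HK} while removing the restrictions on the dimension, the curvature and the index. In Section~\ref{sec:trial} we construct, by an explicit recursion, symmetric differential operators $L_j$ on $\Gamma$ of order at most $2\lfloor j/3\rfloor$. They depend only on the local geometry, and the first three are
\begin{equation}\label{eq:L123}
L_1=-\kappa\,,\quad L_2=-\tfrac12\tr S^2\,,\quad L_3=-\dv S\nabla-\tfrac14(\Delta_\Gamma\kappa)+\tfrac14\kappa\tr S^2-\tfrac12\tr S^3\,.
\end{equation}
Set
\[
\mathcal H_N=-\alpha^2-\Delta_\Gamma+\sum_{j=1}^N\alpha^{2-j}L_j\,.
\]
This operator need not be bounded below, so we restrict it to the space $X$ spanned by the eigenfunctions of $-\Delta_\Gamma$ with eigenvalue at most $4\alpha^2$. Let $\Pi$ be the orthogonal projection on $X$, and let $\mu_1^N\leq\mu_2^N\leq\cdots$ be the eigenvalues of $H_N=\Pi\mathcal H_N|_X$, with $\mu_n^N=+\infty$ for $n>\dim X$. Finally, let $\lD$ be the bottom of the spectrum of the Dirichlet Laplacian in $\Omega$. For an exterior domain, $\lD=0$ is also the bottom of the essential spectrum of $\mathcal P^\gamma$.

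Our main result is the following.

\begin{thm}\label{thm:main}~
\begin{enumerate}
\item Let $M\geq0$ and $N\geq3M+3$ be integers. There exist $C,\alpha_0>0$ such that, for all $\alpha\geq\alpha_0$ and all $n$ with $\min(\lambda_n(\gamma),\mu_n^N)<\lD$,
\[
|\lambda_n(\gamma)-\mu_n^N|\leq C\alpha^{-M}\,.
\]
\item If $\Gamma$ is real analytic and $c>0$ is small enough, the same statement holds with $N=\lfloor c\alpha\rfloor$ and with $e^{-c\alpha/2}$ on the right-hand side.
\item If $\Omega$ is bounded and $M\geq d$, then {\rm(1)} becomes false when $\lD$ is replaced by any $E>\lD$.
\end{enumerate}
\end{thm}

The case $M=0$ already extends the $\cO(1)$ remainder of \cite{PP} to the whole negative spectrum, provided one corrects the metric.

\begin{cor}\label{cor:O1}
Let $E_n$ be the $n$-th eigenvalue of $\mathcal T=-\dv(1+\alpha^{-1}S)\nabla-\alpha\kappa$ in $L^2(\Gamma)$. Then $\lambda_n(\gamma)=-\alpha^2+E_n+\cO(1)$, uniformly for all $n$ with $\lambda_n(\gamma)<\lD$.
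\end{cor}

We next ask when a fixed eigenvalue has an expansion in powers of $\alpha$, as in \eqref{eq:HK}.

\medskip\noindent{\bf Assumption (B).} The function $\kappa$ attains $\kappa_{\max}$ at finitely many points $s_i$. In normal coordinates at $s_i$, we have $\kappa_{\max}-\kappa=U_i(x)+\cO(|x|^{2m_i+1})$, where $U_i$ is a homogeneous polynomial of degree $2m_i\geq2$ that is positive for $x\neq0$.

\medskip
For $d=2$, (B) just says that all zeros of $\kappa_{\max}-\kappa$ have finite order.

\begin{thm}\label{thm:low}
Let $n\geq1$ be fixed.
\begin{enumerate}
\item Assume {\rm(B)} and set $m=\max m_i$. Then there is a complete asymptotic expansion
\[
\lambda_n(\gamma)\sim-\alpha^2-\kappa_{\max}\alpha+\alpha^{\frac1{m+1}}\sum_{j\geq0}\beta_{j,n}\,\alpha^{-\frac j{2m+2}}\,,
\]
where $\beta_{0,n}$ is the $n$-th eigenvalue of $\bigoplus_{m_i=m}(-\Delta_{\R^{d-1}}+U_i)$. If $d=2$, then $\beta_{j,n}=0$ for odd $j$.
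\item Suppose that $d=2$, that $\Gamma$ is connected and is not a circle, and that {\rm(B)} fails. Then there is no $\delta>0$ for which $\lambda_n(\gamma)$ is a finite linear combination of real powers of $\alpha$ up to $\cO(\alpha^{-\delta})$.
\end{enumerate}
\end{thm}

Formula \eqref{eq:HK} is the case of one well with $d=2$ and $m=1$. By (2), the hypothesis of (1) is optimal in the plane. It holds for every analytic closed curve except the circle. On a circle the $L_j$ have constant coefficients, and Theorem~\ref{thm:main} gives directly an expansion in powers of $1/\alpha$.

A planar domain has about $|\Gamma|\alpha/\pi$ negative eigenvalues. All but $\cO(\alpha^{1/2+\delta})$ of them have a complete expansion, whatever the curvature.

\begin{thm}\label{thm:high}
Suppose that $d=2$ and that $\Gamma$ is connected, and let $\bar\kappa=\pm2\pi/|\Gamma|$ be the mean of $\kappa$. There exist real polynomials $c_j$, with $c_0(x)=\bar\kappa\,(x^2-1)$, such that for all $M\geq1$ and $\delta>0$,
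\[
\lambda_n(\gamma)=\xi^2-\alpha^2+\alpha\sum_{j=0}^{M-1}c_j\Big(\frac\xi\alpha\Big)\Big(\frac\alpha{\xi^2}\Big)^j+\cO\Big(\alpha\Big(\frac\alpha{\xi^2}\Big)^M\Big)\,,\qquad\xi=\frac{2\pi\lfloor n/2\rfloor}{|\Gamma|}\,,
\]
uniformly for all $n\geq\alpha^{1/2+\delta}$ with $\lambda_n(\gamma)<\lD$.
\end{thm}

In particular $\lambda_{2k+1}-\lambda_{2k}=\cO(\alpha^{-\infty})$ in this range, to be compared with $\cO(\alpha)$ in \cite{HK2}. At energy $0$, this corresponds to the known pairing of Steklov eigenvalues, see \cite{GPPS}. The intermediate indices $1\ll n<\alpha^{1/2+\delta}$ are covered by Theorem~\ref{thm:main}, but we give no explicit series for them.

\section{A semi-classical formulation}

For $N\geq3$ we set
\[
\e=\alpha^{-1}\,,\qquad\theta=(\e N)^{1/3}\,.
\]
The smooth and analytic cases are treated together by the following convention, valid until the end of the proof of Theorem~\ref{thm:sc}.

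\smallskip\noindent{\bf Convention.} The positive constants $C,c$ depend only on $\Omega$ and $N$, and may change from line to line. \emph{If $\Gamma$ is analytic, they do not depend on $N$.} We assume that $\theta\leq c$, which forces $\alpha$ to be large.

\begin{thm}\label{thm:sc}
Let $\eta=\alpha^{d+2}(C\theta)^{N-1}$, with $C$ large enough. If $\theta\leq c$ and $\eta\leq\e^2$, then
\begin{equation}\label{eq:two}
\lambda_n(\gamma)\geq\min(\mu_n^N-2\eta,\lD)\ \text{ for all }n\,,\qquad\lambda_n(\gamma)\leq\mu_n^N+\eta\ \text{ if }\mu_n^N\leq\alpha^2\,.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm(1)} and {\rm(2)}]
We have $\|L_j\Pi\|\leq C_j\alpha^{2\lfloor j/3\rfloor}$, and $2-j+2\lfloor j/3\rfloor\leq-M$ for $j\geq3M+4$. Hence, for fixed $N'\geq N\geq3M+3$,
\begin{equation}\label{eq:trunc}
\|H_{N'}-H_N\|=\cO(\alpha^{-M})\,.
\end{equation}
Apply Theorem~\ref{thm:sc} with $N'$ so large that $\eta=\cO(\alpha^{-M-3})$. We obtain \eqref{eq:two} for $\mu_n^N$ with $C\alpha^{-M}$ in place of $\eta$, the upper bound being valid if $\mu_n^N\leq\alpha^2/2$. If $\lambda_n(\gamma)<\lD$ or $\mu_n^N<\lD$, the minimum in \eqref{eq:two} equals its first entry. Thus $\mu_n^N\leq\lD+C$, both bounds apply, and (1) follows.

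In the analytic case, take $N=\lfloor c\alpha\rfloor$. Then $\theta\leq c^{1/3}$, so $C\theta\leq1/e$ for small $c$, and $\eta\leq\alpha^{d+2}e^{2-c\alpha}$. This gives (2) in the same way.
\end{proof}

Theorem~\ref{thm:sc} is proved in two steps. In Section~\ref{sec:trial} we construct an almost invariant space of boundary layers. This is an operator-valued version of the trial states of \cite{HK}. The ideas of an intertwining series and of its optimal truncation come from adiabatic theory, see \cite{Ne,Te}. In Section~\ref{sec:lb} we show that $\mathcal Q^\gamma\geq\lD$ on the orthogonal complement of this space. This replaces the Agmon estimates of \cite{HK,KPR}, which degenerate at energy $0$. Theorems~\ref{thm:low} and \ref{thm:high} are proved in Sections~\ref{sec:low} and \ref{sec:wkb}. We work with real-valued functions until Section~\ref{sec:wkb}.

\section{Boundary coordinates}\label{sec:coord}

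For small $t_0$, the map $(s,t)\mapsto s-t\nu(s)$ identifies $\Gamma\times(0,t_0)$ with $\mathcal V_{t_0}$, where $\mathcal V_\delta=\{x\in\Omega:{\rm dist}(x,\Gamma)<\delta\}$. The volume element is $a\,ds\,dt$, with $a=\det(1-tS)$. For $v=a^{1/2}u$, the operator $-\Delta$ and the Robin condition become
\begin{equation}\label{eq:flat}
-\partial_t^2-\Delta_\Gamma+B(t)\quad\text{in }L^2(ds\,dt)\,,\qquad\partial_tv=-(\alpha+\kappa/2)v\quad\text{at }t=0\,,
\end{equation}
where $B(t)$ is the symmetric operator on $\Gamma$ given by
\[
B(t)v=\Delta_\Gamma v-a^{-1/2}\dv\big(a(1-tS)^{-2}\nabla(a^{-1/2}v)\big)+a^{-1/2}(\partial_t^2a^{1/2})\,v\,.
\]
We write its Taylor expansion as $B(t)=\sum_{i<k}t^iB_i+R_k(t)$. All these operators have order at most $2$. Since $\log a=-\sum_{j\geq1}t^j\tr S^j/j$, we find
\begin{equation}\label{eq:B01}
B_0=\tfrac14\kappa^2-\tfrac12\tr S^2\,,\qquad B_1=-2\dv S\nabla-\tfrac12(\Delta_\Gamma\kappa)+\tfrac12\kappa\tr S^2-\tr S^3\,.
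\end{equation}

If $\Gamma$ is analytic, we choose $t_0$ and a complex neighborhood $\mathcal U$ of $\Gamma$ such that $\kappa$ and the coefficients of $B(t)$, in a fixed finite atlas, are holomorphic and bounded in $\mathcal U\times\{|t|<2t_0\}$. By Cauchy's estimates, the coefficients of $B_k$ and of $t^{-k}R_k(t)$, $0<t\leq t_0$, are then bounded by $C^{k+1}$ in $\mathcal U$.

\section{Auxiliary norms for boundary operators}

We will use several times a classical inequality. If $A_1,A_2$ are symmetric matrices with $A_1\geq b+\delta$ and $A_2\leq b$, where $\delta>0$, then
\begin{equation}\label{eq:syl}
\|Z\|\leq\delta^{-1}\|A_1Z-ZA_2\|\,.
\end{equation}
Indeed, $Z=\int_0^\infty e^{-xA_1}(A_1Z-ZA_2)e^{xA_2}\,dx$.

Let $A=\sqrt{-\Delta_\Gamma}$ and $\Pi_k=\mathbf 1_{[k,k+1)}(A)$ for $k=0,1,\dots$ We write $k\wedge l=\min(k,l)$.

\begin{lem}\label{lem:blocks}
Let $T$ be a differential operator of order at most $m$ on $\Gamma$.
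\begin{enumerate}
\item For every $q$, $\|\Pi_kT\Pi_l\|\leq C_q(1+k\wedge l)^m(1+|k-l|)^{-q}$, where $C_q$ is controlled by finitely many derivatives of the coefficients of $T$.
\item Suppose that $\Gamma$ is analytic and that the coefficients of $T$ are holomorphic and bounded by $1$ in $\mathcal U$. Then $\|\Pi_kT\Pi_l\|\leq C_m(1+k\wedge l)^me^{-5r|k-l|}$, where $r\in(0,1]$ and $C_m$ do not depend on $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Both bounds are clear if $|k-l|\leq1$. Passing to the adjoint if necessary, we may suppose that $k\geq l+2$.

The spectra of $A^2$ on the two blocks are then at distance at least $(k-l-1)(k+l+1)$. The $q$-fold commutator of $A^2$ with $T$ has order at most $m+q$, so its norm on the range of $\Pi_l$ is $\cO((1+l)^{m+q})$. Applying \eqref{eq:syl} $q$ times gives (1).

For (2) we use a theorem of Boutet de Monvel \cite{BdM}, proved in \cite{Ze,St}. For small $\varrho>0$ and all real $q$, the operator $e^{-\varrho A}$, followed by analytic continuation, is an isomorphism from $H^q(\Gamma)$ onto the space of holomorphic functions in the Grauert tube $\Gamma_\varrho$ with boundary values in $H^{q+(d-2)/4}(\partial\Gamma_\varrho)$. Take $\varrho=5r$ with $\overline{\Gamma_\varrho}\subset\mathcal U$. By the Cauchy--Riemann equations, $T$ acts on these boundary values as a tangential differential operator of order at most $m$. Hence $e^{\varrho A}Te^{-\varrho A}:H^m(\Gamma)\to L^2(\Gamma)$ is bounded uniformly in $T$, and (2) follows.
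\end{proof}

In the smooth case we put $r=1$. In both cases we may assume that $\e N\leq r$. For $0\leq j\leq4N$, define
\[
\rho_{kl}=1+\frac{r|k-l|}N\,,\qquad\sigma_{kl}=1+\e(k\wedge l)\,,\qquad\omega_j(k,l)=\rho_{kl}^{4N-j}\sigma_{kl}^{-j}\,.
\]
For a continuous operator $T$ on $C^\infty(\Gamma)$, let $|T|_j$ be the supremum of all row sums and column sums of the matrix $\big(\omega_j(k,l)\|\Pi_kT\Pi_l\|\big)_{k,l}$. This norm is non-increasing in $j$ and invariant under adjoints.

The weight $\rho_{kl}^{4N}$ is a polynomial in $|k-l|$ for fixed $N$, and it is at most $e^{4r|k-l|}$ for all $N$. So Lemma~\ref{lem:blocks} gives, in accordance with our convention,
\begin{equation}\label{eq:coef}
|\kappa|_0+|B_0|_0\leq C\,,\qquad|\e^2B_k|_2+t^{-k}|\e^2R_k(t)|_2\leq C^{k+1}\quad(0\leq k\leq N,\ 0<t\leq t_0)\,.
\end{equation}

\begin{lem}\label{lem:norm}
As long as the indices do not exceed $4N$,
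\[
\|T\Pi\|\leq3^j|T|_j\,,\qquad|TT'|_{i+j}\leq|T|_i\,|T'|_j\,,\qquad\big|\e^2[\Delta_\Gamma,T]\big|_{j+2}\leq6r^{-1}\theta^3|T|_j\,.
\]
\end{lem}

\begin{proof}
The first bound is Schur's test, since $\sigma_{kl}\leq3$ for $l\leq2\alpha$. Next, since $\e\leq r/N$,
\[
\rho_{kl}\leq\rho_{km}\rho_{ml}\,,\qquad\sigma_{km}\leq\sigma_{kl}\rho_{ml}\,,\qquad\sigma_{ml}\leq\sigma_{kl}\rho_{km}\,.
\]
Thus $\omega_{i+j}(k,l)\leq\omega_i(k,m)\,\omega_j(m,l)$, which gives the second bound. For the third, we have
\[
\|\Pi_k[\Delta_\Gamma,T]\Pi_l\|\leq2(1+|k-l|)(1+k+l)\|\Pi_kT\Pi_l\|\,,
\]
together with $1+|k-l|\leq N\rho_{kl}/r$ and $\e(1+k+l)\leq3\rho_{kl}\sigma_{kl}$.
\end{proof}

For a polynomial $p(\tau)=\sum\tau^mT_m$ with operator coefficients, set
\[
|p|_j=\sum_m4^mm!\,|T_m|_j\,,\qquad\av p=2\int_0^\infty e^{-2\tau}p(\tau)\,d\tau\,.
\]
Then $|p(\tau)|_j\leq e^{\tau/4}|p|_j$ for $\tau\geq0$. It follows that $|\av p|_j\leq2|p|_j$ and $|\av{p^*q}|_{i+j}\leq2|p|_i|q|_j$. For these norms, $\partial_\tau$ is bounded by $1/4$ and $\int_0^\tau$ is bounded by $4$. The map
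\[
p\mapsto\int_0^\infty e^{-2x}p(\cdot+x)\,dx=\sum_{i\geq0}2^{-i-1}\partial_\tau^ip
\]
is bounded by $1$. Finally, $|\tau^kp|_j\leq(4N)^k|p|_j$ if $k+\deg p\leq N$.

\section{Construction of trial states}\label{sec:trial}

\subsection{The iteration process}
Put $t=\e\tau$ and multiply the operator in \eqref{eq:flat} by $\e^2$. We look for formal series $p=\sum_{j\geq0}\e^jp_j(\tau)$, with $p_0=1$, and $V=\sum_{j\geq1}\e^jL_j$, whose coefficients are differential operators on $\Gamma$, such that
\begin{equation}\label{eq:inter}
\big(-\partial_\tau^2-\e^2\Delta_\Gamma+\e^2B(\e\tau)\big)\,e^{-\tau}p=e^{-\tau}p\,\big(-1-\e^2\Delta_\Gamma+V\big)\,.
\end{equation}
We also require the Robin condition $p'(0)=-\frac\e2\kappa\,p(0)$ and the normalization $\av{p^*p}=1$. Equation \eqref{eq:inter} means that
\begin{equation}\label{eq:res}
\mathcal R:=-p''+2p'-\e^2[\Delta_\Gamma,p]+\e^2B(\e\tau)p-pV
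\end{equation}
vanishes. At order $\e^j$ this reads $-p_j''+2p_j'=L_j+F_j$, where, with $p_{-1}=0$,
\begin{equation}\label{eq:F}
F_j=\sum_{k=1}^{j-1}p_{j-k}L_k+[\Delta_\Gamma,p_{j-2}]-\sum_{k=0}^{j-2}\tau^kB_kp_{j-2-k}\,.
\end{equation}
The three requirements are met by defining successively
\begin{equation}\label{eq:rec}
\begin{gathered}
L_j=-\kappa\,p_{j-1}(0)-\av{F_j}\,,\qquad p_j'(\tau)=\int_0^\infty e^{-2x}\big(L_j+F_j(\tau+x)\big)\,dx\,,\\
\av{p_j}=-\frac12\sum_{k=1}^{j-1}\av{p_k^*p_{j-k}}\,.
\end{gathered}
\end{equation}
The last equation fixes the constant of integration in $p_j$.

\begin{lem}
Each $p_j$ is a polynomial in $\tau$ of degree at most $j$, whose coefficients have order at most $2j/3$. Each $L_j$ is symmetric and has order at most $2\lfloor j/3\rfloor$, and \eqref{eq:L123} holds.
\end{lem}

\begin{proof}
The bound on the degree follows at once by induction. So does the bound $2j/3$ on the orders of $p_j$ and $L_j$. Indeed, in \eqref{eq:F} the commutator has order at most $\frac23(j-2)+1$, the operator $B_0$ has order $0$, and $2+\frac23(j-2-k)\leq\frac23j$ for $k\geq1$.

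The operator on the left of \eqref{eq:inter} is symmetric on formal series satisfying the Robin condition, and $\sqrt2e^{-\tau}p$ is a formal isometry. Hence each $L_j$ is symmetric. A real symmetric differential operator has even order, which gives the bound $2\lfloor j/3\rfloor$.

The first steps of \eqref{eq:rec} give
\[
L_1=-\kappa\,,\quad p_1=-\tfrac\kappa2(\tau-\tfrac12)\,,\quad L_2=B_0-\tfrac14\kappa^2\,,\quad p_2=\tfrac{\kappa^2}8(\tau^2-\tau-\tfrac14)\,,\quad L_3=\tfrac12B_1\,.
\]
Now \eqref{eq:L123} follows from \eqref{eq:B01}.
\end{proof}

\begin{lem}\label{lem:size}
For $1\leq j\leq N$, we have $\e^j(|p_j|_j+|L_j|_j)\leq(C\theta)^j$.
\end{lem}

\begin{proof}
Let $x_0=1$ and $x_j=(\e/\theta)^j(|p_j|_j+|L_j|_j)$. By \eqref{eq:coef}, Lemma~\ref{lem:norm} and $\e\leq\theta$,
\[
(\e/\theta)^j|F_j|_j\leq\sum_{k=1}^{j-1}x_kx_{j-k}+Cx_{j-2}+\sum_{k=1}^{j-2}C^{k+1}(4\e N)^k\theta^{-k-2}x_{j-2-k}\,.
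\]
Here $(\e N)^k\theta^{-k-2}=\theta^{2k-2}\leq1$. Then \eqref{eq:rec} gives
\[
x_j\leq C\sum_{k=1}^{j-1}x_kx_{j-k}+\sum_{k=1}^jC^kx_{j-k}\,.
\]
So $x_j$ is at most the $j$-th Taylor coefficient of the solution $y(z)$ of
\[
y=Cy^2+(1+y)\frac{Cz}{1-Cz}\,,\qquad y(0)=0\,.
\]
This solution is holomorphic near $0$ by the implicit function theorem. Hence $x_j\leq C^j$ with a larger $C$.
\end{proof}

\subsection{An almost invariant subspace}
From now on, $p$ and $V$ denote the finite sums
\[
p=\sum_{j=0}^{N+1}\e^jp_j\,,\qquad V=\sum_{j=1}^N\e^jL_j\,,
\]
where we redefine $p_{N+1}=-\frac12\tau\kappa\,p_N(0)$. The Robin condition then holds exactly, and $p_{N+1}$ also satisfies the bound of Lemma~\ref{lem:size}. By Lemma~\ref{lem:norm},
\begin{equation}\label{eq:small}
\|V\Pi\|\leq C\theta\,,\qquad\|(p(\tau)-1)\Pi\|+\|p'(\tau)\Pi\|\leq C\theta e^{\tau/4}\,.
\end{equation}
Fix $\chi\in C_c^\infty([0,t_0))$ equal to $1$ on $[0,t_0/2]$. Define $J:C^\infty(\Gamma)\to D(\mathcal P^\gamma)$ by
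\[
(J\psi)(\cdot,t)=\sqrt{2\alpha}\;a^{-1/2}\chi(t)\,e^{-\alpha t}\,p(\alpha t)\psi\,.
\]
Let $Y\subset X$ be the spectral subspace of $H_N$ for $(-\infty,\alpha^2]$, and let $\Pi_Y$ be the orthogonal projection on $Y$.

\begin{pro}\label{pro:inv}
There is an isometry $\widehat J$ from $Y$ onto $JY$ such that $\|\mathcal P^\gamma\widehat J-\widehat JH_N\|\leq\eta$.
\end{pro}

\begin{proof}
{\it Step 1: the residual.} We insert the finite sums in \eqref{eq:res}. In the term $\e^{j+2}B(\e\tau)p_j$, we use the Taylor formula with remainder $R_k$, where $k=\max(N-1-j,0)$. By \eqref{eq:coef} and $\tau^k\leq(4N)^ke^{\tau/4}$, the norm $|\cdot|_{j+2}$ of the remainder term is at most $C(C\theta)^{j+k}e^{\tau/2}$, and $j+k\geq N-1$.

All the other terms of order at most $N$ in $\e$ cancel by construction. What is left consists of $2\e^{N+1}p_{N+1}'$, the commutators $\e^{j+2}[\Delta_\Gamma,p_j]$ with $j\geq N-1$, and the products $\e^{j+k}p_jL_k$ with $j+k>N$. There are $\cO(N^2)$ terms in all, so Lemmas~\ref{lem:norm} and \ref{lem:size} give
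\[
\|\mathcal R(\tau)\Pi\|\leq(C\theta)^{N-1}e^{\tau/2}\qquad(0\leq\tau\leq\alpha t_0)\,.
\]
Similarly, $\av{p^*p}-1$ is the sum of the terms $\e^{j+k}\av{p_j^*p_k}$ with $j+k>N$. By \eqref{eq:small}, the cut-off $\chi$ produces errors of size $Ce^{-c\alpha}$, and $e^{-c\alpha}\leq N!\,(c\alpha)^{-N}\leq(C\theta)^N$. Therefore
\begin{equation}\label{eq:J}
\|(\mathcal P^\gamma J-J\mathcal H_N)\Pi\|\leq\alpha^2(C\theta)^{N-1}\,,\qquad\|(J\Pi)^*J\Pi-\Pi\|\leq(C\theta)^{N-1}\,.
\end{equation}

{\it Step 2: the frequency cut-off.} We use a weight in the manner of Combes and Thomas \cite{CT}. A normalized eigenvector $\psi\in Y$ of $H_N$ satisfies $(\e^2A^2-z)\psi=-\Pi V\psi$ for some $z\leq2$. Let
\[
W=\sum_kW_k\Pi_k\,,\qquad W_k=\Big(1+\frac rN\big(k-\tfrac32\alpha\big)_+\Big)^N\,.
\]
Since $W_k\leq\rho_{kl}^NW_l$, Schur's test gives $\|WVW^{-1}\Pi\|\leq\sum_j3^j|\e^jL_j|_j\leq C\theta$. On the blocks with $k<3\alpha/2$ we have $W=1$, and on the others $\e^2A^2-z\geq1/4$. Thus $\|W\psi\|\leq1+4C\theta\|W\psi\|$, and so $\|W\psi\|\leq2$.

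The range of $1-\Pi$ only involves blocks with $k\geq2\alpha-1$, for which $W_k^{-1}\leq(C\theta^3)^N$. Using $W_l^{-1}\leq\rho_{kl}^NW_k^{-1}$, we obtain
\[
|(1-\Pi)VW^{-1}|_{2N}\leq(C\theta^3)^N|V|_N\leq(C\theta)^N\,.
\]
As $|p(\tau)|_{N+1}\leq2e^{\tau/4}$, Lemma~\ref{lem:norm} yields
\begin{equation}\label{eq:cut}
\|J(\mathcal H_N-H_N)\psi\|=\alpha^2\|J(1-\Pi)VW^{-1}\Pi\,W\psi\|\leq\alpha^2(C\theta)^N\,.
\end{equation}

{\it Step 3: normalization.} Let $J_Y=J|_Y$. By Weyl's law, $\dim X\leq C\alpha^{d-1}$. Applying \eqref{eq:J} and \eqref{eq:cut} to an orthonormal basis of eigenvectors, we get $\|\mathcal P^\gamma J_Y-J_YH_N\|\leq\alpha^{d+1}(C\theta)^{N-1}$. The operator $G=(J_Y^*J_Y)^{-1/2}$ satisfies $\|G-1\|\leq(C\theta)^{N-1}$, and $\|H_N\|\leq C\alpha^2$. Hence $\widehat J=J_YG$ has the required properties.
\end{proof}

\section{Lower bounds}\label{sec:lb}

\subsection{The orthogonal complement of the trial states}

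\begin{pro}\label{pro:lb}
If $u\in H^1(\Omega)$ is orthogonal to $JY$ in $L^2(\Omega)$, then
\[
\mathcal Q^\gamma(u)\geq\lD\|u\|^2+c\,\e\|u\|^2_{L^2(\mathcal V_{t_0})}\,.
\]
\end{pro}

\begin{proof}
{\it Step 1: removing the Dirichlet ground state.} If $\Omega$ is bounded, let $\phi$ be the normalized Dirichlet ground state. We write $u=b\phi+w$ with $w\perp\phi$, and set $g=-b\e\,\partial_\nu\phi\in C^\infty(\Gamma)$. Since $\partial_\nu\phi\not\equiv0$, we have $\e|b|+\|\nabla g\|\leq C\|g\|$. If $\Omega$ is unbounded, we set $w=u$, $b=0$ and $g=0$. In both cases, let $f=w|_\Gamma$ and $y=f+g$. Green's formula gives
\begin{equation}\label{eq:green}
\mathcal Q^\gamma(u)-\lD\|u\|^2=\|\nabla w\|^2-\lD\|w\|^2+\alpha\|g\|^2-\alpha\|y\|^2\,.
\end{equation}

Fix $\zeta\in(0,1/100)$. In the bounded case we also require $(1-\zeta)\lambda_2^D>\lD$, where $\lambda_2^D$ is the second Dirichlet eigenvalue. We claim that, for all small $\delta>0$ independent of $w$,
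\begin{equation}\label{eq:comp}
\lD\|w\|^2\leq(1-\zeta)\int_{\Omega\setminus\mathcal V_\delta}|\nabla w|^2+\zeta\int_{\mathcal V_\delta}|\nabla w|^2+\delta^{-1}\|f\|^2\,.
\end{equation}
This is trivial if $\lD=0$. If it failed in a bounded domain along a sequence $\delta\to0$, we would get normalized functions orthogonal to $\phi$, bounded in $H^1(\Omega)$, with traces tending to $0$. A weak limit $w_\infty$ would be a normalized element of $H^1_0(\Omega)$, orthogonal to $\phi$, with $(1-\zeta)\|\nabla w_\infty\|^2\leq\lD$. This contradicts the choice of $\zeta$.

{\it Step 2: the boundary layer.} Define the transverse mean
\[
\overline w=\frac\alpha{1-e^{-\alpha\delta}}\int_0^\delta e^{-\alpha t}w(\cdot,t)\,dt=f+\int_0^\delta\frac{e^{-\alpha t}-e^{-\alpha\delta}}{1-e^{-\alpha\delta}}\,\partial_tw\,dt\,.
\]
We fix $\delta$ so small that \eqref{eq:comp} holds and the metric of $\mathcal V_\delta$ is close enough to the product metric. The Cauchy--Schwarz inequality, applied to the two expressions of $\overline w$, then gives for large $\alpha$
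\[
(1-2\zeta)\int_{\mathcal V_\delta}|\nabla w|^2\geq1.9\,\alpha\big(\|\overline w-f\|^2+\|\e\nabla\overline w\|^2\big)\,.
\]
Let $z=\overline w+g$, so that $\overline w-f=z-y$. By \eqref{eq:comp}, the quantity \eqref{eq:green} is at least
\[
\zeta\|\nabla w\|^2-\delta^{-1}\|f\|^2+\alpha\Big\{1.9\|z-y\|^2+1.9\|\e\nabla(z-g)\|^2+\|g\|^2-\|y\|^2\Big\}\,.
\]
We have $\|y\|^2\leq1.8\|z-y\|^2+2.25\|z\|^2$. With $\Pi'=\mathbf 1_{[0,3/2]}(\e^2A^2)$, we also have
\[
1.9\|\e\nabla(z-g)\|^2\geq1.8\|\e\nabla z\|^2-C\e^2\|g\|^2\geq2.7\big(\|z\|^2-\|\Pi'z\|^2\big)-C\e^2\|g\|^2\,.
\]
The expression in braces is thus at least $0.1\|z-y\|^2+0.45\|z\|^2+0.5\|g\|^2-2.7\|\Pi'z\|^2$. Since $f=z-(z-y)-g$, we obtain
\begin{equation}\label{eq:coer}
\begin{gathered}
\mathcal Q^\gamma(u)-\lD\|u\|^2\geq c\,\mathcal E-3\alpha\|\Pi'z\|^2\,,\\
\text{where}\quad\mathcal E=\|\nabla w\|^2+\alpha\big(\|f\|^2+\|g\|^2+\|z\|^2\big)\,.
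\end{gathered}
\end{equation}

{\it Step 3: using the orthogonality.} For $0<t<t_0$,
\begin{equation}\label{eq:slice}
\|u(\cdot,t)\|_{L^2(\Gamma)}\leq\|f\|+Ct^{1/2}\|\nabla w\|+C|b|t\leq C(1+\alpha t)(\e\mathcal E)^{1/2}\,.
\end{equation}
For every $\psi\in Y$, the hypothesis on $u$ reads
\[
\alpha\int_0^{t_0}\chi(t)\,e^{-\alpha t}\big(a^{1/2}u(\cdot,t),p(\alpha t)\psi\big)_{L^2(\Gamma)}\,dt=0\,.
\]
Note that $|\chi a^{1/2}-(1-e^{-\alpha\delta})^{-1}\mathbf 1_{t<\delta}|\leq C(t+\e)$. By \eqref{eq:small} and \eqref{eq:slice}, the left-hand side therefore differs from $(\overline u,\psi)$ by at most $C\theta(\e\mathcal E)^{1/2}\|\psi\|$. Moreover, Taylor's formula for $\phi$ gives $\|\overline u-z\|\leq C|b|\e^2\leq C\e\|g\|$. Hence $\|\Pi_Yz\|\leq C\theta(\e\mathcal E)^{1/2}$.

Next, $Z=(\Pi-\Pi_Y)\Pi'$ satisfies
\[
(\e^2A^2+\Pi V)Z-Z\e^2A^2=(\Pi-\Pi_Y)V\Pi'\,.
\]
We have $\e^2A^2+\Pi V\geq2$ on $X\ominus Y$, and $\e^2A^2\leq3/2$ on the range of $\Pi'$. So \eqref{eq:syl} and \eqref{eq:small} give $\|Z\|\leq C\theta$. It follows that
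\[
\|\Pi'z\|\leq\|\Pi_Yz\|+\|Z^*z\|\leq C\theta(\e\mathcal E)^{1/2}\,.
\]
For small $\theta$, the lower bound in \eqref{eq:coer} is then at least $c\,\mathcal E/2$. Finally, \eqref{eq:slice} gives $\|u\|^2_{L^2(\mathcal V_{t_0})}\leq C\alpha\mathcal E$.
\end{proof}

\subsection{Comparison of the eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Let $R=\mathcal P^\gamma\widehat J-\widehat JH_N$. Every $u\in H^1(\Omega)$ can be written as $u=\widehat J\psi+v$ with $\psi\in Y$ and $v\perp JY$. Then
\begin{equation}\label{eq:split}
\mathcal Q^\gamma(u)=(H_N\psi,\psi)+\mathcal Q^\gamma(v)+(R\psi,\widehat J\psi+2v)\,.
\end{equation}
Taking $v=0$, we get the upper bound from Proposition~\ref{pro:inv} and the min-max principle.

The function $R\psi$ vanishes outside $\mathcal V_{t_0}$, so
\[
2|(R\psi,v)|\leq c\,\e\|v\|^2_{L^2(\mathcal V_{t_0})}+C\alpha\eta^2\|\psi\|^2\,.
\]
Since $\eta\leq\e^2$, Proposition~\ref{pro:lb} gives $\mathcal Q^\gamma(u)\geq((H_N-2\eta)\psi,\psi)+\lD\|v\|^2$. The lower bound follows by the min-max principle.
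\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm(3)}]
By \eqref{eq:trunc}, we may take $N$ fixed and so large that $\eta\leq\alpha^{-d}$. Let $v$ be the component of $\phi$ orthogonal to $JY$. Since $\phi=\cO(t)$, \eqref{eq:small} gives $\|\phi-v\|\leq C\e^{3/2}$. Applying \eqref{eq:split} to $\phi$, we find $\mathcal Q^\gamma(v)\leq(\lD+C\e)\|v\|^2$.

As $\dim X\leq C\alpha^{d-1}$, the interval $(\lD+C\e,E)$ contains an interval $(E',E'')$ of length $c\alpha^{1-d}$ free of eigenvalues of $H_N$. Let $n$ be the first index with $\mu_n^N\geq E''$. We apply \eqref{eq:split} on the space spanned by $v$ and the images under $\widehat J$ of the first $n-1$ eigenvectors. This gives $\lambda_n(\gamma)\leq E'+2\eta<E$. Hence $\mu_n^N-\lambda_n(\gamma)\geq c\alpha^{1-d}/2$.
\end{proof}

The obstruction just found is the presence of Robin eigenvalues that accumulate at Dirichlet eigenvalues. These were studied in \cite{CCH}.

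\begin{proof}[Proof of Corollary~\ref{cor:O1}]
For fixed $N\geq3$, \eqref{eq:L123} and \eqref{eq:trunc} give $\|H_N+\alpha^2-\Pi\mathcal T|_X\|\leq C$. Moreover, $\|(1-\Pi)\mathcal T\Pi\|\leq C\alpha$, and the form of $\mathcal T$ is at least $3\alpha^2$ on $X^\perp$. Thus $\mathcal T\geq(\Pi\mathcal T|_X-C)\oplus2\alpha^2$, and the min-max principle gives
\begin{equation}\label{eq:En}
\min(\mu_n^N+\alpha^2-C,\,2\alpha^2)\leq E_n\leq\mu_n^N+\alpha^2+C\,.
\end{equation}
We conclude by Theorem~\ref{thm:main} with $M=0$.
\end{proof}

\begin{rem}
The remainder in Theorem~\ref{thm:main} (2) cannot in general be smaller than exponential. Let $\Omega_1=\{|x|<1\}$ and $\Omega_2=\{\frac12<|x|<1\}$. The matrix $H_N$ of $\Omega_2$ is the direct sum of those of $\Omega_1$ and $\{|x|>\frac12\}$. By Theorem~\ref{thm:main} and Corollary~\ref{cor:O1}, its lowest eigenvalue comes from the first summand. So $\Omega_1$ and $\Omega_2$ have the same $\mu_1^N$.

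The ground state in $\Omega_1$ is the mean of $e^{k\omega\cdot x}$ over $|\omega|=1$, with $k\sim\alpha$. It lies between $1$ and $e^k$. Using its restriction to $\Omega_2$ as a trial state gives $\lambda_1(\Omega_2)\leq\lambda_1(\Omega_1)-e^{-C\alpha}$.
\end{rem}

\section{The low-lying eigenvalues}\label{sec:low}

In this section $n$ is fixed, and the constants may depend on $n$ and $N$. Let $U=\kappa_{\max}-\kappa$. Let $e_n=\cO(\alpha)$ be the $n$-th eigenvalue of $\mathcal T_0=-\Delta_\Gamma+\alpha U-\frac12\tr S^2$ in $L^2(\Gamma)$.

\begin{lem}\label{lem:low}
We have $\lambda_n(\gamma)=-\alpha^2-\kappa_{\max}\alpha+e_n+\cO\big(\e(1+|e_n|)\big)$.
\end{lem}

\begin{proof}
The operators $L_3,L_4,L_5$ have order at most $2$, and $L_6$ has order at most $4$. Hence, for $\psi\in X$,
\[
\Big|\sum_{j=3}^6\alpha^{2-j}(L_j\psi,\psi)\Big|\leq C\e\|\psi\|^2_{H^1}\leq C\e\,((\mathcal T_0+C)\psi,\psi)\,.
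\]
By elliptic regularity, the first $n$ normalized eigenfunctions of $\mathcal T_0$ are $\cO(\alpha^k)$ in $H^{2k}(\Gamma)$ for every $k$. Their components in $X^\perp$ are therefore $\cO(\alpha^{-\infty})$ in every Sobolev norm. So the $n$-th eigenvalue of $\Pi\mathcal T_0|_X$ is $e_n+\cO(\alpha^{-\infty})$. This proves the formula for $\mu_n^6$, and we apply Theorem~\ref{thm:main} with $M=1$.
\end{proof}

\subsection{Wells of finite order}
We apply to $H_N$ the usual method for potential wells, see \cite{HS,MR}.

\begin{proof}[Proof of Theorem~\ref{thm:low} {\rm(1)}]
Let $h=\alpha^{-1/(2m+2)}$.

{\it The leading term.} In a ball of radius $\delta$ about $s_i$, the $L^2$ norm and the form of $-\Delta_\Gamma+\alpha U$ agree, up to factors $1+\cO(\delta)$, with the Euclidean norm and the form of $-\Delta+\alpha U_i$. The eigenvalues of the latter operator in $L^2(\R^{d-1})$ are $\alpha^{1/(m_i+1)}$ times those of $-\Delta+U_i$. Away from the points $s_i$ we have $\alpha U\geq c_\delta\alpha$, and a quadratic partition of unity costs $\cO(\delta^{-2})$. We apply the min-max principle, using truncated eigenfunctions for the upper bound. Letting $\alpha\to\infty$ and then $\delta\to0$, we get $h^2e_n\to\beta_{0,n}$.

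By Lemma~\ref{lem:low} and Theorem~\ref{thm:main}, for each $N\geq3$ and each $n$, the $n$-th eigenvalue of
\[
\widetilde H_N=h^2(H_N+\alpha^2+\kappa_{\max}\alpha)
\]
tends to $\beta_{0,n}$.

{\it Formal series.} Fix a well with $m_i=m$. In normal coordinates, conjugate by the square root of the Riemannian density and put $x=hy$. Taylor's formula turns $h^2(\mathcal H_\infty+\alpha^2+\kappa_{\max}\alpha)$ into a formal series $\sum_{l\geq0}h^lT_l$. The $T_l$ are symmetric differential operators with polynomial coefficients, and $T_0=-\Delta+U_i$. For $j\geq2$, $L_j$ only contributes to the terms with
\[
l\geq2+(2m+2)(j-2)-2\lfloor j/3\rfloor\geq j\,.
\]

Let $\beta$ be an eigenvalue of $T_0$, and let $\Psi_0$ be an isometry from some $\R^q$ onto its eigenspace. For $l\geq1$, define $q\times q$ matrices $\Lambda_l$ and linear maps $\Psi_l:\R^q\to\mathcal S(\R^{d-1})$ by
\begin{gather*}
G_l=\sum_{k=1}^{l-1}\Psi_{l-k}\Lambda_k-\sum_{k=1}^lT_k\Psi_{l-k}\,,\qquad\Lambda_l=-\Psi_0^*G_l\,,\\
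(T_0-\beta)\Psi_l=\Psi_0\Lambda_l+G_l\,,\qquad\Psi_0^*\Psi_l=-\frac12\sum_{k=1}^{l-1}\Psi_k^*\Psi_{l-k}\,.
\end{gather*}
This is possible because $T_0$ has compact resolvent, and because $L^2$ solutions of $(T_0-\beta)\psi\in\mathcal S$ belong to $\mathcal S$. The series $\Psi=\sum h^l\Psi_l$ and $\Lambda=\beta+\sum h^l\Lambda_l$ satisfy $(\sum h^lT_l)\Psi=\Psi\Lambda$ and $\Psi^*\Psi=1$. In particular, $\Lambda$ is symmetric.

{\it Justification.} Take $\beta=\beta_{0,n}$ and form the direct sum over the wells, so that $q$ is now the total multiplicity of $\beta$. We truncate the series at order $N$, cut off near the wells, and project on $X$. Since $h^{-1}\leq\alpha^{1/4}$, the projection costs $\cO(\alpha^{-\infty})$ in every Sobolev norm. We obtain $\Phi:\R^q\to X$ and a symmetric matrix $\Lambda^{(N)}$, polynomial in $h$, such that
\[
\Phi^*\Phi=1+\cO(h^{N+1})\,,\qquad\widetilde H_N\Phi-\Phi\Lambda^{(N)}=\cO(h^{N+1})\,.
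\]
Exactly $q$ eigenvalues of $\widetilde H_N$ tend to $\beta$, and the others stay at a fixed distance from $\beta$. By \eqref{eq:syl}, used on each side of $\beta$, the map $\Phi$ is within $\cO(h^{N+1})$ of an isometry onto the corresponding spectral subspace. These $q$ eigenvalues thus agree with those of $\Lambda^{(N)}$ up to $\cO(h^{N+1})$.

By Rellich's theorem \cite[Chapter II, \S6]{Ka}, the ordered eigenvalues of $\Lambda^{(N)}$ are convergent power series in $h$ for small $h\geq0$. Since $N$ is arbitrary, Theorem~\ref{thm:main} gives the complete expansion.

{\it Odd coefficients.} The rescaled operator is invariant under $(h,y)\mapsto(-h,-y)$, so $T_l$ has parity $(-1)^l$. If $d=2$, the eigenvalues of $T_0$ are simple, and $\Psi_0$ is even or odd. By induction, the parity of $\Psi_l$ is $(-1)^l$ times that of $\Psi_0$, and $\Lambda_l=0$ for odd $l$.
\end{proof}

\subsection{Flat wells}
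We compare a flat well with Dirichlet problems, as Bony and Popoff \cite{BP} did for Schr\"odinger operators.

\begin{proof}[Proof of Theorem~\ref{thm:low} {\rm(2)}]
Let $e_n^0\geq0$ be the $n$-th eigenvalue of $-\partial_s^2+\alpha U$. Since (B) fails, $U$ has a zero of infinite order. Trial states supported in an arc of length $\alpha^{-\delta}$ about this zero give $e_n^0=\cO(\alpha^{2\delta})$ for every $\delta>0$.

From $\kappa^2=\kappa_{\max}^2-(\kappa+\kappa_{\max})U$, we get $e_n=(1+\cO(\e))e_n^0-\frac12\kappa_{\max}^2$. Lemma~\ref{lem:low} then yields
\[
\lambda_n(\gamma)=-\alpha^2-\kappa_{\max}\alpha-\tfrac12\kappa_{\max}^2+e_n^0+\cO(\alpha^{-1/2})\,.
\]
Suppose that $\lambda_n(\gamma)$ has an expansion of the excluded form. Then so has $e_n^0$, and no positive power can occur in it. Hence, for some real $e^*$ and some $\delta>0$,
\begin{equation}\label{eq:lim}
e_n^0=e^*+\cO(\alpha^{-\delta})\,.
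\end{equation}

The first $n$ normalized eigenfunctions $\psi$ are then bounded in $H^1(\Gamma)$ and satisfy $\int U\psi^2=\cO(\e)$. Along a subsequence, they converge weakly in $H^1$ and uniformly. The limits are orthonormal and vanish outside the interior $G$ of $\{U=0\}$. So $G$ is not empty, and its $n$-th Dirichlet eigenvalue satisfies $D_n\leq e^*$.

The first $n$ Dirichlet eigenvalues of $G$ come from finitely many of its components. As $U\not\equiv0$, these are arcs whose closures are disjoint and different from $\Gamma$. The function $U$ vanishes to infinite order at their endpoints. Lengthen each arc by $\alpha^{-\delta/2}$. On the new arcs $\alpha U=\cO(\alpha^{-\infty})$, so the min-max principle gives
\[
e_n^0\leq D_n-c\alpha^{-\delta/2}\leq e^*-c\alpha^{-\delta/2}\,.
\]
This contradicts \eqref{eq:lim}.
\end{proof}

\section{WKB constructions}\label{sec:wkb}

We prove Theorem~\ref{thm:high}. Let $k=\lfloor n/2\rfloor$, $x=\xi/\alpha$ and $y=\alpha/\xi^2$, so that $\xi^{-1}=xy$ and $\e=x^2y$. By the min-max principle, $E_n=(1+\cO(\e))\xi^2+\cO(\alpha)$. In the range of the theorem, Corollary~\ref{cor:O1} therefore gives
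\[
0<x\leq1+o(1)\,,\qquad\e/2\leq y\leq C\alpha^{-2\delta}\,.
\]
It suffices to prove the theorem for large $M$, so we may assume that $\alpha y^M\leq1$.

\subsection{Approximate eigenfunctions}
Write $L_j=\sum_{l\leq2\lfloor j/3\rfloor}a_{jl}(s)(-i\partial_s)^l$. For a complex-valued $\varphi\in C^\infty(\Gamma)$ with mean zero, set
\[
f=\exp\Big(i\xi\int_0^s(1+y\varphi)\Big)\in C^\infty(\Gamma)\,,\qquad\mathsf D=1+y\varphi-ixy\,\partial_s\,.
\]
Then
\begin{equation}\label{eq:ric}
\xi^{-2}f^{-1}(\mathcal H_N+\alpha^2)f=\mathsf D^21+\sum_{j\leq N}\sum_lx^{2j-l-2}y^{j-l}a_{jl}\,\mathsf D^l1\,.
\end{equation}
Here $j-l\geq j/3$. The pairs $(j,l)=(1,0)$ and $(3,2)$ contribute $-y\kappa$ and $x^2y\kappa\,\mathsf D^21$. All other terms of the sum are divisible by $x^2y^2$.

We first take $N=\infty$ and $\varphi=\sum y^j\varphi_j$ formally, and require \eqref{eq:ric} to equal $1+\sum y^{j+1}c_j(x)$. The coefficient of $y^{j+1}$ gives $2\varphi_j+g_j=c_j$. Here $g_j$ is a polynomial in $x$ with coefficients in $C^\infty(\Gamma)$, determined by $\varphi_0,\dots,\varphi_{j-1}$. We define $c_j$ as the mean of $g_j$ over $\Gamma$, and set $\varphi_j=(c_j-g_j)/2$. In particular $g_0=(x^2-1)\kappa$, which gives the stated $c_0$.

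Now take $N=3M+3$, $\varphi=\sum_{j<M}y^j\varphi_j$ and $E=\xi^2+\alpha\sum_{j<M}y^jc_j(x)$. Then, pointwise,
\[
|(\mathcal H_N+\alpha^2-E)f|\leq C\alpha y^M|f|\,.
\]
Since $\mathcal H_N$ is symmetric, ${\rm Im}\,E=\cO(\alpha y^M)$, and we may replace the $c_j$ by their real parts. The same bound then holds for $\bar f$.

For a frequency $|\omega|>2\alpha$, the function $(\xi(1+y\varphi)-\omega)^{-1}$ and all its derivatives are $\cO(1/|\omega|)$. Repeated integration by parts in the Fourier coefficients shows that $(1-\Pi)f$ is $\cO(\alpha^{-\infty})\|f\|$ in every Sobolev norm. One integration by parts also gives $\int f^2=o(\|f\|^2)$. Thus $\Pi f$ and $\Pi\bar f$ are almost orthogonal approximate eigenvectors. By the spectral theorem, there are two distinct indices $n'$ such that
\begin{equation}\label{eq:pair}
\mu_{n'}^N=E-\alpha^2+\cO(\alpha y^M)\,.
\end{equation}

\subsection{Identification of the indices}
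For such an index, \eqref{eq:En} gives $E_{n'}=E+\cO(1)$. Let $P=1+\e\kappa$ and $Q=E_{n'}+\alpha\kappa$. By \eqref{eq:ric},
\[
P(1+y\varphi)^2=\xi^{-2}Q+\cO(xy^2+\xi^{-2})\,.
\]
Taking square roots and integrating, we get $\int_\Gamma\sqrt{Q/P}\,ds=2\pi k+o(1)$.

A real eigenfunction $u$ of $\mathcal T$ for $E_{n'}$ solves $-(Pu')'=Qu$. By the oscillation theorem for periodic problems \cite[Chapter 8, Theorem 3.1]{CL}, it has exactly $2\lfloor n'/2\rfloor$ zeros. The Pr\"ufer angle $\vartheta$, defined by $\tan\vartheta=\sqrt{PQ}\,u/(Pu')$, therefore increases by $2\pi\lfloor n'/2\rfloor$ along $\Gamma$. It satisfies
\[
\vartheta'=\sqrt{Q/P}+\tfrac14(\log PQ)'\sin2\vartheta=\sqrt{Q/P}+\cO(y)\,.
\]
Hence $\lfloor n'/2\rfloor=k$ for large $\alpha$, and the two indices in \eqref{eq:pair} are $2k$ and $2k+1$. Since $\alpha^{-M}\leq C\alpha y^M$, Theorem~\ref{thm:high} follows from \eqref{eq:pair} and Theorem~\ref{thm:main}.\qed

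\begin{thebibliography}{99}
\bibitem{BP} J.-F. Bony, N. Popoff. Low-lying eigenvalues of semiclassical Schr\"odinger operator with degenerate wells. arXiv:1802.02882.
\bibitem{BdM} L. Boutet de Monvel. Convergence dans le domaine complexe des s\'eries de fonctions propres. C. R. Acad. Sci. Paris 287 (1978).
\bibitem{CCH} F. Cakoni, N. Chaulet, H. Haddar. On the asymptotics of a Robin eigenvalue problem. arXiv:1307.8381.
\bibitem{CL} E. A. Coddington, N. Levinson. Theory of Ordinary Differential Equations. McGraw-Hill, 1955.
\bibitem{CT} J.-M. Combes, L. Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. Comm. Math. Phys. 34 (1973).
\bibitem{GKLP} A. Girouard, M. Karpukhin, M. Levitin, I. Polterovich. The Dirichlet-to-Neumann map, the boundary Laplacian, and H\"ormander's rediscovered manuscript. arXiv:2102.06594.
\bibitem{GPPS} A. Girouard, L. Parnovski, I. Polterovich, D. Sher. The Steklov spectrum of surfaces: asymptotics and invariants. Math. Proc. Cambridge Philos. Soc. 157 (2014).
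\bibitem{HK} B. Helffer, A. Kachmar. Eigenvalues for the Robin Laplacian in domains with variable curvature. Trans. Amer. Math. Soc. 369 (2017). arXiv:1411.2700.
\bibitem{HK2} B. Helffer, A. Kachmar. Semi-classical edge states for the Robin Laplacian. arXiv:2102.07187.
\bibitem{HKR} B. Helffer, A. Kachmar, N. Raymond. Tunneling for the Robin Laplacian in smooth planar domains. arXiv:1509.03986.
\bibitem{HS} B. Helffer, J. Sj\"ostrand. Multiple wells in the semi-classical limit I. Comm. Partial Differential Equations 9 (1984).
\bibitem{KPR} A. Kachmar, P. Keraval, N. Raymond. Weyl formulae for the Robin Laplacian in the semiclassical limit. arXiv:1602.06179.
\bibitem{Ka} T. Kato. Perturbation Theory for Linear Operators. Second edition, Springer, 1976.
\bibitem{MR} A. Martinez, M. Rouleux. Effet tunnel entre puits d\'eg\'en\'er\'es. Comm. Partial Differential Equations 13 (1988).
\bibitem{Ne} G. Nenciu. Linear adiabatic theory. Exponential estimates. Comm. Math. Phys. 152 (1993).
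\bibitem{PP} K. Pankrashkin, N. Popoff. An effective Hamiltonian for the eigenvalue asymptotics of the Robin Laplacian with a large parameter. J. Math. Pures Appl. 106 (2016). arXiv:1502.00877.
\bibitem{St} M. B. Stenzel. On the analytic continuation of the Poisson kernel. Manuscripta Math. 144 (2014).
\bibitem{Te} S. Teufel. Adiabatic Perturbation Theory in Quantum Dynamics. Lecture Notes in Math. 1821, Springer, 2003.
\bibitem{Ze} S. Zelditch. Pluri-potential theory on Grauert tubes of real analytic Riemannian manifolds, I. arXiv:1107.0463.
\end{thebibliography}
\end{document}
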